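# Optimal measure contraction on Sasakian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp sub-Laplacian comparison on Sasakian manifolds under convex lower bounds on the pair (holomorphic sectional curvature, orthogonal Ricci curvature). It contains the measure contraction theorem of Lee, Li and Zelenko. It also determines the least exponent $N_n$ such that nonnegative Tanaka–Webster Ricci curvature implies $\mathrm{MCP}(0,N_n)$ in dimension $2n+1$. For $n\ge2$ this exponent satisfies $2n+3<N_n<2n+22$. Finally, we find the weakest scale-invariant bound of this type that implies $\mathrm{MCP}(0,2n+3)$.

## 1. Introduction

Let $M$ be a complete connected Sasakian manifold of dimension $2n+1$. It has a contact form $\alpha$, a Reeb field $\xi$, and a complex structure $J$ on $\mathcal D=\ker\alpha$, with $d\alpha(v,w)=\langle v,Jw\rangle$. Let $d$ be the sub-Riemannian distance, $\mu$ the Riemannian volume and $\Delta$ the sub-Laplacian. Throughout,
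$$n\ge 2,\qquad m=2n-2 .$$
Let $R$ be the Tanaka–Webster curvature. For a unit vector $v\in\mathcal D$ put
$$H(v)=\langle R(Jv,v)v,Jv\rangle,\qquad P(v)=\operatorname{Ric}(v,v)-H(v).$$

Fix $o\in M$ and let $F=\frac12d(o,\cdot)^2$. Let $M_o$ be the set of points $q\ne o$ that are joined to $o$ by a unique minimizing geodesic $\gamma_q:[0,1]\to M$, with $\gamma_q(0)=o$, and are not conjugate to $o$ along it. Put
$$Z_t(A)=\{\gamma_q(t):q\in A\cap M_o\}.$$
The property $\mathrm{MCP}(0,N)$ says that $\mu(Z_t(A))\ge t^N\mu(A)$ for all $o$, all Borel sets $A$ and all $t\in(0,1]$.

### Previous results

Lee, Li and Zelenko [LLZ] proved a measure contraction inequality under the two separate bounds $H\ge k_1$ and $P\ge mk_2$. For $k_1=k_2=0$ it is $\mathrm{MCP}(0,2n+3)$. This extended results of Juillet [J] for Heisenberg groups and of Agrachev and Lee [AL] in dimension three. Versions for Riemannian approximations [BGKT] and for weighted measures [BR] also use two separate bounds.

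Answering a question of Baudoin, Lee [Lee] proved that $\operatorname{Ric}=H+P\ge0$ alone implies $\mathrm{MCP}(0,N)$ for some $N$. His theorem does not specify $N$; the barrier displayed in his proof gives a value larger than $96(n-1)$. To my knowledge this is the best previous result under a Ricci bound, and it was not known whether $N=2n+3$ is possible.

### New results

A *curvature condition* is a nonempty closed convex set $\mathcal C\subset\mathbb R^2$ with $\mathcal C+[0,\infty)^2\subset\mathcal C$. We say that $M$ *satisfies* $\mathcal C$ if $(H(v),P(v))\in\mathcal C$ for all unit $v\in\mathcal D$. Put
$$S(U,V)=\sup_{c\in\mathcal C}\,(-c_1U-c_2V)\in(-\infty,\infty].$$
Call $(u,g)\in H^1([0,1];\mathbb C)\times H^1([0,1];\mathbb R)$ *admissible* if
$$u(0)=g(0)=0,\qquad |u(1)|=|g(1)|=1,\qquad \int_0^1u=0 .$$
Define $E(u,g)=\int_0^1(|u'|^2+m|g'|^2)$ and, for $r>0$,
$$\Psi_{\mathcal C}(r)=1+\inf_{(u,g)\text{ admissible}}\Big\{E(u,g)+r^2\int_0^1S(|u|^2,g^2)\Big\}\in[-\infty,\infty].$$

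**Theorem 1 (sharp comparison).** Let $\mathcal C$ be a curvature condition.

(a) If $M$ satisfies $\mathcal C$, then $\Delta F(q)\le\Psi_{\mathcal C}(d(o,q))$ on $M_o$, and
$$\mu(Z_t(A))\ge\int_{A\cap M_o}\exp\Big(-\int_t^1\Psi_{\mathcal C}\big(s\,d(o,q)\big)\frac{ds}s\Big)\,d\mu(q).$$

(b) Suppose that $(4\kappa,m\kappa)\in\mathcal C$ for some $\kappa<\pi^2/r^2$. (This holds for every $r$ if $0\in\mathcal C$.) Then for every $B<\Psi_{\mathcal C}(r)$ there is a Sasakian structure on $S^{2n+1}$, with all pairs $(H(v),P(v))$ in the interior of $\mathcal C$, and there are points $o$ and $q\in M_o$ such that
$$d(o,q)=r,\qquad \Delta F(q)>B.$$

The main theorem of [LLZ] is part (a) for a quadrant $\mathcal C$; see §5.1. For half-planes we obtain the optimal form of Lee's theorem.

**Theorem 2 (Ricci curvature alone).** Let
$$N_n=1+\min\Big\{\int_0^1\big(|u'|^2+m\,(|u|')^2\big):\ u\in H^1([0,1];\mathbb C),\ u(0)=0,\ u(1)=1,\ \int_0^1u=0\Big\}.$$

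(a) If $\operatorname{Ric}\ge0$ on $\mathcal D$, then $M$ satisfies $\mathrm{MCP}(0,N_n)$.

(b) For every $N<N_n$, some Sasakian structure on $S^{2n+1}$ with $\operatorname{Ric}>0$ on $\mathcal D$ fails $\mathrm{MCP}(0,N)$.

(c) We have
$$2n+3+\frac{12(n-1)}{2n+1}\ \le\ N_n\ \le\ \min\{8n-3,\ 2n+21.5\}.$$

(d) If $\operatorname{Ric}\ge-(2n-1)K$ on $\mathcal D$ with $K>0$, then on $M_o$, with $\tau=\sqrt K\,d(o,\cdot)$,
$$\Delta F\le1+(2n-1)\,\tau\coth\tau+(N_n-2n)\,\tfrac\tau2\coth\tfrac\tau2 .$$
In particular $M$ satisfies Ohta's condition $\mathrm{MCP}(-(N_n-1)K,N_n)$.

So $\operatorname{Ric}\ge0$ does not imply $\mathrm{MCP}(0,2n+3)$ in any dimension $2n+1\ge5$, but the loss in the exponent is bounded independently of $n$. On the other hand, the exponent $2n+3$ needs less than the hypothesis $H\ge0$, $P\ge0$ of [LLZ].

**Theorem 3 (the Heisenberg exponent).** If $P\ge0$ and $P+4H\ge0$, then $M$ satisfies $\mathrm{MCP}(0,2n+3)$. Some compact manifolds satisfying these hypotheses have $H<0$ somewhere.

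Conversely, let $\mathcal C$ be a curvature condition with $0\in\mathcal C$. If every $M$ satisfying $\mathcal C$ has $\mathrm{MCP}(0,2n+3)$, then $\mathcal C\subset\{P\ge0,\ P+4H\ge0\}$.

### Methods and credit

Theorem 1(a) uses the constrained second variation, which Nitta and Sekiya [NS] used for a Myers theorem. We apply it with a complex-valued profile $u$.

Sharpness takes two steps. First, a duality argument produces almost extremal curvatures along one geodesic (§3). It borrows from low-rank semidefinite programming [BM] the idea that a rank-deficient minimizer gives a dual certificate.

Second, we realize these curvatures on a sphere and show that the geodesic remains globally minimizing (§4). The logarithmic cutoff used there is the device behind the local flexibility lemma of Gromov and Bär–Hanke [BH]. A related local phenomenon was found by Liu [Liu]: on Kähler manifolds, a Ricci bound does not give Laplacian comparison with complex space forms.

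## 2. The upper bound

We use the following standard facts.

* The Tanaka–Webster connection $\nabla$ preserves $\alpha$, $\xi$, $J$ and the metric. Its torsion is $d\alpha\otimes\xi$, and $R(\xi,\cdot)=0$. On $\mathcal D$ it is the pullback of the Levi-Civita connection of the local Kähler quotients by $\xi$. Also $\Delta=\operatorname{tr}_{\mathcal D}\nabla^2$.
* The velocity $T$ of a minimizing geodesic satisfies $T'=\lambda JT$ for a constant $\lambda$. Here a prime denotes $\nabla_t$.
* The set $M_o$ is open and has full measure. On it, $F$ and $q\mapsto\gamma_q$ are smooth. Every interior point of a minimizing geodesic from $o$ lies in $M_o$. See [ABB, Theorems 8.72 and 11.8] and [RZ, §2.2].

The maps $q\mapsto\gamma_q(e^{-s})$, $s\geq 0$, form the flow of minus the horizontal gradient of $F$ on $M_o$. Liouville's formula therefore gives
$$\mu(Z_t(A))=\int_{A\cap M_o}\exp\Big(-\int_t^1\Delta F(\gamma_q(s))\frac{ds}s\Big)d\mu(q).\tag{1}$$
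Taking $A$ small and $t$ close to $1$ for the forward implication, we get the known criterion (see [RZ, §2.3])
$$\mathrm{MCP}(0,N)\iff\Delta F\le N\text{ on }M_o\text{ for every }o.\tag{2}$$

**Lemma 4.** Let $q\in M_o$, $T=\gamma_q'$ and $w\in\mathcal D_q$. Then $\nabla^2F(w,w)$ is the minimum of
$$I(X)=\int_0^1\Big(|X'|^2+\lambda\langle X,JX'\rangle-\langle R(X,T)T,X\rangle\Big)$$
over horizontal $H^1$ fields $X$ along $\gamma_q$ with $X(0)=0$, $X(1)=w$ and $\int_0^1\langle X,JT\rangle=0$.

*Proof.* Let $c_s$ be a smooth family of horizontal curves starting at $o$, with $c_0=\gamma_q$. Write $\partial_tc=T$ and $\partial_sc=W=X+a\xi$, with $X$ horizontal. The torsion formula gives
$$\nabla_sT=X',\qquad a'=-\langle X,JT\rangle .$$
Thus $W(1)$ is horizontal exactly when $\int\langle X,JT\rangle=0$. The energy $\mathcal E(s)=\frac12\int|T|^2$ satisfies
$$\frac{d\mathcal E}{ds}=\big(\langle X,T\rangle+\lambda a\big)\Big|_{t=1}-\int_0^1\langle X,T'-\lambda JT\rangle ,$$
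where $\lambda$ is the constant belonging to $\gamma_q$. Applied to families of minimizing geodesics, this shows that $dF_q=\langle T(1),\cdot\rangle+\lambda\alpha$.

Differentiate again at $s=0$, use $\nabla_sT'=X''+R(X,T)T$, and integrate by parts. This gives $\mathcal E''(0)=dF_q(\nabla_sW(1))+I(X)$, so
$$\frac{d^2}{ds^2}\Big|_{s=0}\big(\mathcal E(s)-F(c_s(1))\big)=I(X)-\nabla^2F(W(1),W(1)).$$
The function being differentiated is nonnegative and vanishes at $s=0$. It vanishes identically for a family of minimizing geodesics.

It remains to note that every smooth horizontal $X$ with $X(0)=0$ occurs. Take any variation $\tilde c_s$ starting at $o$ with field $X$, and move $\tilde c_s(t)$ along the Reeb flow for time $-\int_0^t\alpha(\partial_t\tilde c_s)$. The new curves are horizontal, and the horizontal part of the variation field is still $X$. The inequality extends to $H^1$ fields by density. ∎

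**Proof of Theorem 1(a).** Let $r=d(o,q)$, $e_1=T/r$ and $e_2=Je_1$. Then $e_1'=\lambda e_2$ and $e_2'=-\lambda e_1$. The orthogonal complement of $e_1,e_2$ in $\mathcal D$ is parallel and $J$-invariant. It therefore has an orthonormal frame $e_3,\dots,e_{2n}$ with $e_i'=\frac\lambda2Je_i$. Write $H=H(e_1)$ and $P=P(e_1)$, and let $(u,g)$ be admissible.

The field $X=te_1$ has $I(X)=1$, so $\nabla^2F(e_1,e_1)\le1$.

Let $v$ be the real or imaginary part of $u$. Put $p(t)=\lambda\int_0^tv$ and $X=pe_1+ve_2$. Since $p(0)=p(1)=0$, Lemma 4 gives
$$v(1)^2\,\nabla^2F(e_2,e_2)\le I(X)=\int\big(p'^2+v'^2+\lambda(pv'-vp')-r^2Hv^2\big)=\int\big(v'^2-(\lambda^2+r^2H)v^2\big).$$

The fields $X=ge_i$, $i\ge3$, give
$$\sum_{i\ge3}\nabla^2F(e_i,e_i)\le\int\big(mg'^2-(\tfrac m4\lambda^2+r^2P)g^2\big).$$

Add these inequalities, using both choices of $v$, and drop the terms in $\lambda^2$:
$$\Delta F(q)\le1+E(u,g)-r^2\int\big(H|u|^2+Pg^2\big)\le1+E(u,g)+r^2\int S(|u|^2,g^2).$$
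Now take the infimum and use (1). ∎

## 3. Duality

Multiplying $\alpha$ and the horizontal metric by $r^2$ gives another Sasakian structure. This multiplies $d$ by $r$, multiplies $(H,P)$ by $r^{-2}$, and leaves $\Delta F$ unchanged. Since $\Psi_{\mathcal C}(r)=\Psi_{r^2\mathcal C}(1)$, it suffices to prove Theorem 1(b) for $r=1$.

Increasing $\kappa$ if necessary, fix $\varepsilon>0$ and $\kappa$ with
$$0\le\kappa<\varepsilon^2<\pi^2,\qquad(4\kappa,m\kappa)\in\mathcal C .$$
Then $(4\varepsilon^2,m\varepsilon^2)\in\operatorname{int}\mathcal C$.

Let
$$\mathcal G=\{f\in H^1([0,1];\mathbb R):f(0)=0\},\qquad\mathcal U=\Big\{v\in\mathcal G:\int v=0\Big\},$$
and let $\mathcal G_0,\mathcal U_0$ be the subspaces of functions vanishing at $1$. Wirtinger's inequalities read
$$\int v'^2\ge4\pi^2\int v^2\quad(v\in\mathcal U_0),\qquad\int f'^2\ge\pi^2\int f^2\quad(f\in\mathcal G_0).\tag{3}$$

For a continuous function $h$ write $I_h(v)=\int(|v'|^2-h|v|^2)$. Call a pair $(h,k)$ *stable* if $I_h$ is coercive on $\mathcal U_0$ and $I_k$ is coercive on $\mathcal G_0$, in the $H^1$ norm. Put
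$$\Lambda(h,k)=1+\inf_{v\in\mathcal U,\ v(1)=1}I_h(v)+m\inf_{f\in\mathcal G,\ f(1)=1}I_k(f).$$
This is finite for stable pairs. By (3), the constant pair $(4\varepsilon^2,\varepsilon^2)$ is stable.

**Proposition 5.** If $B<\Psi_{\mathcal C}(1)$, there is a smooth stable pair $(h,k)$ such that $(h(t),mk(t))\in\operatorname{int}\mathcal C$ for all $t\in[0,1]$ and $\Lambda(h,k)>B$.

*Proof. Step 1: regularization.* For $0<\delta\le1$ and $z\in\mathbb R^2$ let
$$S_\delta(z)=\max_{c\in\mathcal C}\big(-c\cdot z-\delta|c|^2\big).$$
The maximizer $c_\delta(z)$ is the point of $\mathcal C$ nearest to $-z/(2\delta)$, so it is continuous in $z$. Hence $S_\delta$ is $C^1$, with $\nabla S_\delta=-c_\delta$. Moreover $S_\delta\uparrow S$ as $\delta\downarrow0$, and
$$S_\delta(U,V)\ge-4\kappa U-m\kappa V-C\tag{4}$$
with $C$ independent of $\delta$.

Consider
$$\Phi_\delta(u,g)=E(u,g)+\int S_\delta(|u|^2,|g|^2)$$
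on vector-valued pairs $u\in\mathcal U^3$, $g\in\mathcal G^2$ with $|u(1)|=|g(1)|=1$. Apply (3) to the components of $u-(3t^2-2t)u(1)$ and $g-tg(1)$. Together with (4) and $\kappa<\pi^2$, this gives $\Phi_\delta\ge c'E-C'$, with $c'>0$ and $C'$ independent of $\delta$.

Since $H^1$ embeds compactly in $C^0$, there is a minimizer $(u,g)=(u_\delta,g_\delta)$. Define continuous functions $h_\delta,k_\delta$ by
$$(h_\delta,mk_\delta)=c_\delta(|u|^2,|g|^2)\in\mathcal C .$$

*Step 2: the minimizer leaves a direction unused.* Variations that fix the endpoint values give
$$u''+h_\delta u=\text{constant},\qquad g''+k_\delta g=0 .$$
The scalar functions $v$ with $v(0)=0$ and $v''+h_\delta v$ constant form a space of dimension two. The scalar solutions of the second equation that vanish at $0$ form a space of dimension one. So, after constant orthogonal transformations, the third component of $u$ and the second component of $g$ vanish. In particular, $(u,g)$ is an admissible pair.

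For $v\in\mathcal U$ and small $s\ge0$ put
$$u^s=\sqrt{1-s\,v(1)^2}\;u+\sqrt s\,(0,0,v).$$
This is a competitor, and $|u^s|^2=|u|^2+s(v^2-v(1)^2|u|^2)$. The analogous identity holds for $|(u^s)'|^2$. The right derivative of $\Phi_\delta(u^s,g)$ at $s=0$ is nonnegative. This and the same argument for $g$ give
$$I_{h_\delta}(v)\ge v(1)^2I_{h_\delta}(u)\quad(v\in\mathcal U),\qquad I_{k_\delta}(f)\ge f(1)^2I_{k_\delta}(g)\quad(f\in\mathcal G).$$
Thus $I_{h_\delta}\ge0$ on $\mathcal U_0$ and $I_{k_\delta}\ge0$ on $\mathcal G_0$. Since $-c_\delta(z)\cdot z\ge S_\delta(z)$, we also have
$$\Lambda(h_\delta,k_\delta)\ge1+I_{h_\delta}(u)+mI_{k_\delta}(g)\ge1+\min\Phi_\delta .$$

*Step 3: choice of $\delta$.* Suppose that $1+\min\Phi_\delta\le B$ for all $\delta$. Then the admissible pairs $(u_\delta,g_\delta)$ are bounded in $H^1$. Along a sequence $\delta\to0$ they converge weakly and uniformly to an admissible pair $(u_*,g_*)$. For each fixed $\delta_0$,
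$$\Phi_{\delta_0}(u_*,g_*)\le\liminf\Phi_{\delta_0}(u_\delta,g_\delta)\le\liminf\Phi_\delta(u_\delta,g_\delta)\le B-1 .$$
Monotone convergence as $\delta_0\downarrow0$ gives $\Psi_{\mathcal C}(1)\le B$, a contradiction. So we can fix $\delta$ with $\Lambda(h_\delta,k_\delta)>B$.

*Step 4: smoothing.* For $0<\eta<1$ choose smooth $h,k$ with
$$4\eta\kappa<h-(1-\eta)h_\delta<4\eta\varepsilon^2,\qquad\eta\kappa<k-(1-\eta)k_\delta<\eta\varepsilon^2 .$$
The lower bounds and convexity give $(h,mk)\in\operatorname{int}\mathcal C$. The upper bounds give
$$I_h\ge(1-\eta)I_{h_\delta}+\eta I_{4\varepsilon^2},\qquad I_k\ge(1-\eta)I_{k_\delta}+\eta I_{\varepsilon^2}.$$
So $(h,k)$ is stable, and $\Lambda(h,k)\ge(1-\eta)\Lambda(h_\delta,k_\delta)+\eta\Lambda(4\varepsilon^2,\varepsilon^2)$. This exceeds $B$ for small $\eta$. ∎

## 4. Realization on the sphere

**Proposition 6.** Let $(h,k)$ be a smooth stable pair with $(h,mk)\in\operatorname{int}\mathcal C$ on $[0,1]$. Then there are a Sasakian structure on $S^{2n+1}$, a number $\ell>1$ and a unit-speed horizontal curve $\gamma:[0,\ell]\to S^{2n+1}$ with the following properties.

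1. $(H(v),P(v))\in\operatorname{int}\mathcal C$ for every unit horizontal vector $v$.
2. There is a parallel orthonormal frame $e_1=\gamma'$, $e_2=J\gamma'$, $e_3,\dots,e_{2n}$ of $\mathcal D$ along $\gamma$. In it, for $t\in[0,1]$,
$$R(\cdot,\gamma')\gamma'=\operatorname{diag}(0,h(t),k(t),\dots,k(t)).$$
3. $\gamma$ is length minimizing.

*Proof.* Extend $h,k$ smoothly to $\mathbb R$. Choose $\ell>1$ and a compact interval $\mathcal I$ containing $[0,\ell]$ in its interior, such that:

* $\mathcal I$ has length less than $\pi/\varepsilon$;
* $(h,mk)\in\operatorname{int}\mathcal C$ on $\mathcal I$;
* $(h,k)$ is stable on $[0,\ell]$.

The last condition holds for $\ell$ near $1$, because rescaling to $[0,1]$ replaces $h(t),k(t)$ by the uniformly close functions $\ell^2h(\ell t),\ell^2k(\ell t)$. Put
$$\hat h=h-4\varepsilon^2,\quad\hat k=k-\varepsilon^2,\qquad h_s=4\varepsilon^2+s\hat h,\quad k_s=\varepsilon^2+s\hat k\quad(0\le s\le1).$$
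By convexity and $\varepsilon\ell<\pi$, every pair $(h_s,k_s)$ is stable on $[0,\ell]$. Also
$$\mathcal K=\{(h_s(x),mk_s(x)):s\in[0,1],\ x\in\mathcal I\}$$
is a compact subset of $\operatorname{int}\mathcal C$. Fix $\eta>0$ with $\mathcal K-(2\eta,2\eta)\subset\mathcal C$.

*Step 1: coordinates.* Start with the round sphere of radius $1/\varepsilon$ in $\mathbb C^{n+1}$, fibred over $\mathbb{CP}^n$. For $z=(z_1,\tilde z)\in\mathbb C\times\mathbb C^{n-1}$ write
$$z_1=x+iy,\qquad w=(y,\tilde z),\qquad Z(z)=(\cos\varepsilon z_1,\ \sin\varepsilon z_1,\ \varepsilon\tilde z).$$
On $\{x\in\operatorname{int}\mathcal I\}$ the map $z\mapsto[Z(z)]$ is a holomorphic chart of $\mathbb{CP}^n$, because $e^{2i\varepsilon z_1}$ is injective there. Above this chart, parametrize the sphere by $\varepsilon^{-1}e^{i\theta}Z/|Z|$.

A Kähler potential $\phi$ defines the metric $|v|^2=\sum\phi_{a\bar b}v^a\bar v^b$, where $v^a=dz_a(v)$. The quotient metric of the sphere has holomorphic sectional curvature $4\varepsilon^2$ and potential
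$$\phi_0=\varepsilon^{-2}\log\big(\cosh2\varepsilon y+\varepsilon^2|\tilde z|^2\big)=2y^2+|\tilde z|^2-\varepsilon^2\big(\tfrac43y^4+2y^2|\tilde z|^2+\tfrac12|\tilde z|^4\big)+O(|w|^6).$$
The standard contact form, in our normalization, is $\alpha_0=-\frac12(\varepsilon^{-2}d\theta+\operatorname{Im}\partial\phi_0)$. Let $\gamma$ be the great circle arc $\theta=0$, $w=0$, $x=t\in[0,\ell]$.

*Step 2: the perturbation.* For a constant $L$, to be fixed in Step 3, put
$$Q=-\tfrac13\hat h(x)\,y^4-2\hat k(x)\,y^2|\tilde z|^2-\tfrac L8|\tilde z|^4 .$$
Take smooth functions $\zeta,\chi:\mathbb R\to[0,1]$ as follows. The function $\zeta$ is supported in $\operatorname{int}\mathcal I$ and equals $1$ near $[0,\ell]$. The function $\chi$ equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define
$$\chi_j(\rho)=\chi(-j^{-1}\log\rho),\qquad\psi_j=\zeta(x)\chi_j(|w|)\,Q,\qquad\phi_j=\phi_0+\psi_j ,$$
with $\chi_j(0)=1$. Extended by zero, $\psi_j$ is smooth on $\mathbb{CP}^n$ and is supported in $\{|w|\le e^{-j}\}$.

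Derivatives of $\chi_j(|w|)$ of order $p\ge1$ are $O(j^{-1}|w|^{-p})$. Hence $D^p\psi_j=O(|w|^{4-p})$ for $p\le4$. Here and below, the constants are independent of $j$.

For large $j$ we therefore obtain a Kähler metric $G_j$ on $\mathbb{CP}^n$, with potential $\phi_j$ in the chart. The form $\alpha_j=\alpha_0-\frac12\operatorname{Im}\partial\psi_j$ and the transverse metric $G_j$ define a Sasakian structure on the sphere. This is the standard deformation by a basic function; see [NS, §2.3]. As $j\to\infty$, both $\alpha_j$ and $G_j$ converge uniformly to the unperturbed ones.

Let $G_{\rm E}$ be the Euclidean metric of the chart, and put $s=\zeta(x)\chi_j(|w|)$. Using $\partial_1\partial_{\bar1}=\frac14(\partial_x^2+\partial_y^2)$, we have for $|w|\le1$:
$$G_j=G_{\rm E}+O(|w|^2),\tag{5}$$
$$G_j(\partial_x,\partial_x)=1-h_s(x)y^2-k_s(x)|\tilde z|^2+O(j^{-1}|w|^2+|w|^4),\tag{6}$$
$$\operatorname{Im}\partial\phi_j=-2y\,dx+\operatorname{Im}(\bar{\tilde z}\cdot d\tilde z)+O(|w|^3).\tag{7}$$
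For $|w|<e^{-2j}$ we have $\chi_j=1$, and the error $j^{-1}|w|^2$ in (6) is absent.

By (7), $\gamma$ is horizontal for $\alpha_j$. By (5), the coordinate frame is orthonormal and parallel along the axis $w=0$. There the matrix of $R(\cdot,\partial_x)\partial_x$ in the $w$-directions is $-\frac12D_w^2\,G_j(\partial_x,\partial_x)$. So (6) gives property 2.

*Step 3: curvature in all directions.* Outside $\operatorname{supp}\psi_j$ we have $(H,P)=(4\varepsilon^2,m\varepsilon^2)\in\operatorname{int}\mathcal C$.

On $\operatorname{supp}\psi_j$, the tensor $G_j-G_{\rm E}$ and its first derivatives tend to zero uniformly, and its second derivatives are bounded. The Kähler curvature formula then gives, uniformly over unit vectors $v$,
$$H(v)=-2\sum(\phi_j)_{a\bar bc\bar d}\,v^a\bar v^bv^c\bar v^d+o(1),\qquad\operatorname{Ric}(v,v)=-2\sum(\phi_j)_{a\bar bc\bar c}\,v^a\bar v^b+o(1).$$

In a fourth derivative of $\psi_j$, each term in which a derivative falls on $\chi_j$, $\zeta$, $\hat h$ or $\hat k$ is $O(j^{-1}+|w|)=o(1)$. With its coefficients frozen, $Q$ has the following nonzero derivatives of type $(2,2)$, up to symmetry, where $a,b,c,d\ge2$:
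$$Q_{1\bar11\bar1}=-\tfrac12\hat h,\qquad Q_{1\bar1a\bar b}=-\hat k\,\delta_{ab},\qquad Q_{a\bar bc\bar d}=-\tfrac L4(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb}).$$
Put $\nu=\sum_{a\ge2}|v^a|^2\big/\sum_{a\ge1}|v^a|^2\in[0,1]$. We obtain
$$(H(v),P(v))=(4\varepsilon^2,m\varepsilon^2)+s\,(H_Q,P_Q)+o(1),$$
where
$$H_Q=\hat h(1-\nu)^2+8\hat k\nu(1-\nu)+L\nu^2,\qquad H_Q+P_Q=(\hat h+m\hat k)(1-\nu)+(2\hat k+\tfrac n2L)\nu .$$
Rearranging,
$$H_Q=\hat h+(8\hat k-2\hat h)\nu+(L+\hat h-8\hat k)\nu^2,$$
$$P_Q=m\hat k+(L+\hat h-8\hat k)\nu(1-\nu)+(n-2)(\tfrac L2-2\hat k)\nu .$$

Fix $L$, independently of $j$, so large that $H_Q\ge\hat h-\eta$ and $P_Q\ge m\hat k$ for all $x\in\mathcal I$ and $\nu\in[0,1]$. For large $j$ we then have
$$H(v)>h_s(x)-2\eta,\qquad P(v)>mk_s(x)-2\eta .$$
By the choice of $\eta$, this proves property 1.

*Step 4: global minimality.* Suppose that $\gamma$ fails to be minimizing for infinitely many $j$. For these $j$, let $\sigma_j:[0,\ell]\to S^{2n+1}$ be a minimizing geodesic of the $j$-th structure with the same endpoints. It has constant speed less than $1$.

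Its speed in the round metric is at most $1+o(1)$. Since $\ell<\pi/\varepsilon$, the arc $\gamma$ is the unique round minimizer between its endpoints. By Arzelà–Ascoli, $\sigma_j\to\gamma$ uniformly.

For large $j$ we may therefore write $\sigma_j$ in coordinates as
$$\theta=\theta_j(t),\qquad x=t+p_j(t),\qquad w=w_j(t)=(y_j(t),\tilde z_j(t)).$$
The functions $\theta_j,p_j,w_j$ vanish at both endpoints and tend to zero uniformly. Put
$$A_j^2=\int_0^\ell\big(p_j'^2+|w_j'|^2\big).$$
Then $A_j>0$, since $\sigma_j$ has speed less than $1$. Also $\|w_j\|_\infty\le\sqrt\ell\,A_j$.

The integral of the squared speed of the projected curve equals $\ell+A_j^2$ for $G_{\rm E}$, and is less than $\ell$ for $G_j$. So (5) gives $A_j^2\le C\|w_j\|_\infty^2(\ell+A_j^2)$, and hence $A_j\to0$.

Now use (6) for the $(\partial_x,\partial_x)$ term of $G_j-G_{\rm E}$. By (5), the terms containing $p_j'$ or $w_j'$ contribute $O(A_j^3)$. With $s_j(t)=\chi_j(|w_j(t)|)$ we get
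$$A_j^2\le\int_0^\ell\Big(h_{s_j(t)}(t)\,y_j^2+k_{s_j(t)}(t)\,|\tilde z_j|^2\Big)dt+o(A_j^2).\tag{8}$$
Horizontality and $\theta_j(0)=\theta_j(\ell)$ give $\int_{\sigma_j}\operatorname{Im}\partial\phi_j=0$. By (7),
$$\int_0^\ell y_j\,dt=O(A_j^2).\tag{9}$$

Pass to a subsequence along which $W_j=w_j/A_j$ converges weakly in $H^1_0$ and uniformly to some $W=(Y,\tilde W)$, and $\chi_j(A_j)$ converges to some $s\in[0,1]$. At each $t$ with $W(t)\ne0$,
$$|s_j(t)-\chi_j(A_j)|\le\|\chi'\|_\infty\,j^{-1}\,\big|\log|W_j(t)|\big|\longrightarrow0 .$$
So the cutoff converges to the single constant $s$ wherever $W\neq0$.

Divide (8) by $A_j^2$ and (9) by $A_j$. Dominated convergence and weak lower semicontinuity give
$$\int_0^\ell|W'|^2\le1\le\int_0^\ell\big(h_sY^2+k_s|\tilde W|^2\big),\qquad\int_0^\ell Y=0 .$$
In particular $W\ne0$. This contradicts the stability of $(h_s,k_s)$ on $[0,\ell]$. So property 3 holds for all large $j$. ∎

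**Proof of Theorem 1(b).** Take $(h,k)$ from Proposition 5 and realize it by Proposition 6. Let $o=\gamma(0)$ and $q=\gamma(1)$. Since $\ell>1$, we have $q\in M_o$ and $d(o,q)=1$. Since $\gamma'$ is parallel, $\lambda=0$.

For $X=\sum X_ie_i$, the form in Lemma 4 is
$$I(X)=\int X_1'^2+I_h(X_2)+\sum_{i\ge3}I_k(X_i),$$
and the constraint is $\int X_2=0$. By stability, the components that vanish at $t=1$ are best taken to be zero. Minimizing with $X(1)=e_i$ and summing over $i$ gives $\Delta F(q)=\Lambda(h,k)>B$. ∎

## 5. Consequences

### 5.1 The theorem of Lee, Li and Zelenko

Let $\mathcal C=[k_1,\infty)\times[mk_2,\infty)$. Then $S(U,V)=-k_1U-mk_2V$ for $U,V\ge0$.

If $r^2k_1>4\pi^2$ or $r^2k_2>\pi^2$, then $\Psi_{\mathcal C}(r)=-\infty$: add large multiples of $\sin2\pi t$ to $u$, or of $\sin\pi t$ to $g$. The function $r=d(o,\cdot)$ has no critical point on the open set $M_o$. So $r^2k_1<4\pi^2$ and $r^2k_2<\pi^2$ there.

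Put $D_i=r\sqrt{k_i}$ and $\omega(D)=2-2\cos D-D\sin D$. We use imaginary $D_i$ when $k_i<0$, and limits when $k_i=0$. The pair
$$u=\frac{(1-\cos D_1)(1-\cos D_1t)-(D_1-\sin D_1)\sin D_1t}{\omega(D_1)},\qquad g=\frac{\sin D_2t}{\sin D_2}$$
is real and admissible, and $u''+D_1^2u$ is constant. Integration by parts gives
$$\Psi_{\mathcal C}(r)\le1+u'(1)+mg'(1)=1+\frac{D_1\omega'(D_1)}{\omega(D_1)}+mD_2\cot D_2 .$$
Theorem 1(a) therefore yields the contraction factor
$$t\,\frac{\omega(tD_1)}{\omega(D_1)}\Big(\frac{\sin tD_2}{\sin D_2}\Big)^{m}.$$
After replacing $t$ by $1-t$, this is the property $\mathcal{MCP}(k_1,k_2;2n,2n+1)$ of [LLZ].

### 5.2 Proof of Theorem 3

Let $u_0=3t^2-2t$ and $g_0=t$. Any admissible pair can be normalized so that $u(1)=g(1)=1$. Since $u_0''$ is constant and $g_0''=0$, integration by parts then gives
$$1+E(u,g)=2n+3+E(u-u_0,\,g-g_0).\tag{10}$$
The ratio $u_0^2/g_0^2=(3t-2)^2$ has range $[0,4]$ on $[0,1]$.

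For $\mathcal C_*=\{P\ge0,\ P+4H\ge0\}$ it follows that $S(u_0^2,g_0^2)=0$. Hence $\Psi_{\mathcal C_*}\le2n+3$, and Theorem 1(a) gives $\mathrm{MCP}(0,2n+3)$.

The constant pair $h=-\frac14$, $k=1$ is stable, and $(h,mk)\in\operatorname{int}\mathcal C_*$. Proposition 6 gives a sphere that satisfies $\mathcal C_*$ and has $H<0$ somewhere.

For the converse, Theorem 1(b) and (2) give $\Psi_{\mathcal C}(1)\le2n+3$. Since $0\in\mathcal C$, we have $S\ge0$. By (10), a normalized minimizing sequence converges to $(u_0,g_0)$ in $H^1$, and $\int S(|u|^2,g^2)\to0$ along it.

For each $c\in\mathcal C$ we have $S(U,V)\ge\max(0,-c_1U-c_2V)$. Passing to the limit gives $c_1u_0^2+c_2g_0^2\ge0$ on $[0,1]$. Taking $t=2/3$ gives $c_2\ge0$. Dividing by $t^2$ and letting $t\to0$ gives $4c_1+c_2\ge0$. ∎

### 5.3 Proof of Theorem 2

**(a) and (b).** Let $\mathcal C=\{H+P\ge0\}$. For $U,V\ge0$ we have $S(U,V)=0$ if $U=V$, and $S(U,V)=\infty$ otherwise. So only pairs with $|g|=|u|$ compete, and $\Psi_{\mathcal C}\equiv N_n$. The minimum defining $N_n$ exists by weak compactness of the pairs $(u,|u|)$ in $H^1$. Now apply Theorem 1 and (2).

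**(c), lower bound.** For a competitor $u$, put $v=u-u_0$ and $f=|u|-t$. The function $v'$ is orthogonal in $L^2$ to $1$ and $t$, and $f'$ is orthogonal to $1$. The squared $L^2$ distance from $\mathbf 1_{[0,2/3]}$ to the affine functions is $2/27$. Its squared distance to the constants is $2/9$. Hence
$$|v(\tfrac23)|^2\le\tfrac2{27}\int|v'|^2,\qquad f(\tfrac23)^2\le\tfrac29\int f'^2 .$$
Since $u_0(\frac23)=0$, we have $\frac23=|v(\frac23)|-f(\frac23)$. By Cauchy–Schwarz,
$$\frac49\le\Big(\frac2{27}+\frac2{9m}\Big)E(v,f),\qquad\text{that is,}\qquad E(v,f)\ge\frac{6m}{m+3}=\frac{12(n-1)}{2n+1}.$$
Now use (10).

**(c), upper bounds.** The choice $u=u_0$ gives $N_n\le1+4(m+1)=8n-3$.

Next let $j_0<2.405$ be the first positive zero of the Bessel function $J_0$. Take $u=t\exp(ij_0\cos\pi t^2)$, multiplied by a constant phase so that $u(1)=1$. Up to that phase,
$$\int_0^1u\,dt=\tfrac12\int_0^1e^{ij_0\cos\pi s}\,ds=\tfrac12J_0(j_0)=0 .$$
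Therefore
$$N_n\le2n+\pi^2j_0^2\int_0^1s^{3/2}\,2\sin^2\pi s\,ds .$$
The density $2\sin^2\pi s$ has first moment $\frac12$ and second moment $\frac13-\frac1{2\pi^2}$. By Cauchy–Schwarz the integral is at most $(\frac16-\frac1{4\pi^2})^{1/2}<0.376$. Since $\pi^2j_0^2<57.1$, we get $N_n<2n+21.5$.

**(d).** For $\mathcal C=\{H+P\ge-(m+1)K\}$ we have $S(U,U)=(m+1)KU$ when $U\ge0$. With $\tau=r\sqrt K$, put
$$f(t)=\frac{\sinh\tau t}{\sinh\tau},\qquad\sigma(t)=\frac{\sinh(\tau t/2)}{\sinh(\tau/2)},\qquad b=\sigma'(1)=\tfrac\tau2\coth\tfrac\tau2 .$$
Then $f/\sigma=\sigma'/b\le1$.

For $v\in H^1$ with $v(0)=0$ and $|v(1)|=1$, define $\tilde v=(f/\sigma)\,(v\circ\sigma)$. Then $\int\tilde v=b^{-1}\int v$. Integrating by parts with $f''=\tau^2f$, and then changing variables, we get
$$\begin{aligned}\int_0^1\big(|\tilde v'|^2+\tau^2|\tilde v|^2\big)dt&=\tau\coth\tau+\int_0^1f^2\,\big|(\tilde v/f)'\big|^2dt\\&\le\tau\coth\tau+b\int_0^1\sigma^2\Big|\frac d{d\sigma}\frac{v(\sigma)}\sigma\Big|^2d\sigma\\&=\tau\coth\tau+b\Big(\int_0^1|v'|^2-1\Big).\end{aligned}$$
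The boundary terms at $0$ vanish because $|v(t)|^2=o(t)$.

Let $u$ be a minimizer for $N_n$, and apply this estimate to $v=u$ and to $v=|u|$. The admissible pair $(\tilde u,|\tilde u|)$ gives
$$\Psi_{\mathcal C}(r)\le1+(m+1)\tau\coth\tau+b\,(N_n-2n),$$
which is the stated bound.

Since $b\le\tau\coth\tau$, Theorem 1(a) gives the contraction factor $t\,(\sinh t\tau/\sinh\tau)^{N_n-1}$. This is the defining inequality of $\mathrm{MCP}(-(N_n-1)K,N_n)$. ∎

**Remark.** The variational formula determines $N_n$ exactly, but I do not have a closed form for it. The optimality in Theorem 2(b) is over the whole class; it is not claimed that a single manifold attains $N_n$. For negative Ricci bounds the sharp function is $\Psi_{\mathcal C}$, and (d) is an explicit upper estimate for it.
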